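\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}

\title[A 2-isomorphism theorem for positroids]{A 2-isomorphism theorem for positroids, with applications to isomorphism testing and enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{positroid, decorated permutation, isomorphism, clones, asymptotic enumeration}

\begin{document}

\begin{abstract}
Positroids are indexed by decorated permutations, but different permutations can give isomorphic matroids. We determine exactly when this happens. Any two positroid orders for a connected matroid differ by a sequence of flips, each of which reverses one side of a decomposition of the matroid as a sum along a set of clones. Flips can be found and carried out directly on the permutation. This is a counterpart of Whitney's 2-isomorphism theorem, but flips across separations of arbitrarily large order are needed. We also show that isomorphism of positroids can be tested in polynomial time, and that the number of isomorphism classes of $n$-element positroids is asymptotic to $c\,(n-1)!$ for an explicit constant $c=0.10515\ldots$.
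\end{abstract}

\maketitle

\section{Introduction}

A matroid is a \emph{positroid} if its elements can be listed so that they are represented, in that order, by the columns of a real matrix of full row rank with no negative maximal minor. Such a list is a \emph{positroid order}. Postnikov \cite{post} indexed positroids by decorated permutations, Grassmann necklaces, and several other families of objects. Each of these objects records a matroid together with one of its positroid orders, and a matroid can have many such orders. This leaves the isomorphism problem for positroids: when do two decorated permutations give isomorphic matroids, how can one decide this, and how many positroids are there up to isomorphism?

To our knowledge, the first of these questions has been answered only for special classes. The connected binary positroids are the cycle matroids of series-parallel networks \cite{blum}, so they are covered by Whitney's theorem \cite{whitney} that $2$-connected graphs with isomorphic cycle matroids differ by twists at $2$-separations. Bonin and de Mier \cite{lpm} proved that a connected lattice path matroid determines its diagram up to a half-turn. As for the second question, isomorphism of matroids given by matrices is coNP-hard, and it is as hard as graph isomorphism even for graphic matroids \cite{rs}. As for the third, the ordered count is known: there are $\sum_{j\le n}n!/j!$ decorated permutations of $[n]$, and Ardila, Rinc\'on, and Williams \cite{ARW} showed that the proportion giving connected matroids tends to $e^{-2}$.

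Our starting point is the following result \cite[Proposition 5.6]{ARW}, in the form given in \cite[Theorem 1.2]{bonin}. By a \emph{flacet} of a connected matroid $M$ on $E$ we mean a set $F$ with $2\le|F|\le|E|-2$ for which both $M|F$ and $M/F$ are connected. (The term is from \cite{fs}, where the bounds on $|F|$ are not imposed.)

\begin{thm}\label{thm:arw}
An order on the ground set of a connected matroid is a positroid order if and only if every flacet is a cyclic interval in that order.
\end{thm}

In Section \ref{sec:sum} we characterize the sets that no flacet crosses. They are the sides of the decompositions of $M$ as a \emph{clone sum}, a generalization of the $2$-sum in which the base point is replaced by a set of clones. Bonin \cite{bonin} showed that gluing loopless positroids along an independent set of clones yields a positroid. We show that such gluings account for all of the freedom in the choice of a positroid order. A \emph{flip} reverses a cyclic interval that is one side of a clone sum. Theorems \ref{thm:flip} and \ref{thm:perm} give the following result.

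\begin{quote}
\emph{Any two positroid orders for a connected matroid on $n$ elements differ by a rotation and at most $n-2$ flips. In terms of the permutation $\pi$ of the positroid, a cyclic interval $A$ can be flipped if and only if the arrows $i\to\pi(i)$ that leave $A$ pairwise cross, as do those that enter $A$.}
\end{quote}

\noindent
Lemma \ref{lem:effect} gives an explicit rule for the permutation that results from a flip. Section \ref{sec:flip} also identifies the positroids whose order is essentially unique and gives a polynomial-time isomorphism test. In Section \ref{sec:count} we prove that the number of isomorphism classes of $n$-element positroids is asymptotic to
\[
\frac{(n-1)!}{2}\,\exp\Bigl(-1-2\sum_{\ell\ge2}\frac1{\ell!^2}\Bigr),
\]
and that, unlike in the ordered count, almost all of them are connected. The sum in the exponent is the contribution of flips.

Section \ref{sec:back} collects the background. Our matroid terminology is that of \cite{oxley}.

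\section{Background}\label{sec:back}

For a matroid on $E$ and $X\subseteq E$, we write $\nu(X)=|X|-r(X)$ for the nullity and $\lambda(X)=r(X)+r(E-X)-r(E)$ for the connectivity function. Thus, $\lambda(X)>0$ if and only if some circuit meets both $X$ and $E-X$. A set $T$ is a \emph{set of clones} if every permutation of $T$, extended by the identity, is an automorphism.

\subsection{Intervals and reversals}
Rotating a positroid order gives a positroid order, so we regard these orders as circular. In $\Z_n$, the \emph{cyclic interval} $[i,j]$ is $\{i,i+1,\ldots,j\}$, ordered as listed. Subsets $X$ and $Y$ of $E$ \emph{cross} if none of $X\cap Y$, $X-Y$, $Y-X$, and $E-(X\cup Y)$ is empty. They \emph{overlap} if none of the first three is empty. Crossing is not affected by taking complements, and for sets that avoid a fixed element it is the same as overlapping.

The next lemma is implicit in the theory of PQ-trees \cite{bl,hm}. We include a proof, which uses the substitution decomposition of a permutation (see \cite{aa}).

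\begin{lemma}\label{lem:rev}
Let $\sigma$ and $\tau$ be linear orders on a nonempty set $E$, and let $\mathcal L$ be a family of sets that are intervals in both. Then $\sigma$ can be changed into $\tau$ by at most $|E|-1$ steps, each of which reverses an interval that overlaps no set in $\mathcal L$.
\end{lemma}

\begin{proof}
Such steps keep all sets in $\mathcal L$ intervals. We induct on $|E|$, so assume that $|E|\ge2$. It suffices to partition $E$ into $d\ge2$ common intervals of $\sigma$ and $\tau$, none overlapping a set in $\mathcal L$, and to put these parts in the order given by $\tau$ with at most $d-1$ steps. Indeed, each set in $\mathcal L$ that is not contained in a part $K$ either contains $K$ or is disjoint from it. We can therefore apply induction inside each part, using at most $|E|-d$ further steps in all.

First assume that, after reversing all of $\sigma$ if needed, the two orders have a common nonempty proper initial segment. Cut $E$ at all common initial segments; the parts are then in the required order. If $F\in\mathcal L$ overlapped a part $K$, then $F$ would meet an earlier or a later part. The set $F\cap K$ would then be a proper initial segment of $K$ in both orders, or a proper final segment in both, and so $K$ would have been cut.

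Otherwise, let the parts be the maximal proper common intervals. If two of them met, then their union would be a common interval and so would be $E$. Each would then be an initial or final segment in each order, which is the previous case. Thus, the parts partition $E$, and each set in $\mathcal L$ other than $E$ lies in one part. Any union of consecutive parts may therefore be reversed, and at most $d-1$ such reversals put the parts in place one at a time.
\end{proof}

\subsection{Flacets}
The description of the facets of the base polytope \cite[Proposition 2.6]{fs} gives the following result.

\begin{thm}\label{thm:facets}
A set $X$ of $r(M)$ elements is a basis of a connected matroid $M$ if and only if $|X\cap F|\le r(F)$ for all flacets $F$.
\end{thm}

\subsection{The permutation of a positroid}
Let $M$ be a matroid on $\Z_n$ with no loops and no coloops. Let $\pi_M(i)$ be the first element $j$ after $i$ for which $i\in\cl([i+1,j])$. The next result is due to Postnikov \cite{post}; see \cite{kls} for this description of $\pi_M$.

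\begin{thm}\label{thm:post}
The map $M\mapsto\pi_M$ is a bijection from the matroids on $\Z_n$ with no loops and no coloops for which the usual order is a positroid order onto the derangements of $\Z_n$.
\end{thm}

We write $M_\pi$ for the positroid of $\pi$. A decorated permutation may also have fixed points, each marked as a loop or a coloop. We view a permutation $\pi$ as its set of \emph{arrows} $i\to\pi(i)$. By \cite[Section 7]{ARW}, the matroid $M_\pi$ is connected if and only if $\pi$ maps no nonempty proper cyclic interval to itself. In that case we call $\pi$ \emph{connected}.

\begin{lemma}\label{lem:null}
The following statements hold in $M_\pi$.
\begin{itemize}
\item[\emph{(a)}] For a cyclic interval $I=[u,v]$, the nullity $\nu(I)$ is the number of arrows $i\to j$ with $i,j\in I$ and $i$ before $j$ in $I$.
\item[\emph{(b)}] For $i\ne j$ and $I=[i,j]$, we have $\pi(i)=j$ if and only if
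\[
\nu(I)-\nu(I-i)-\nu(I-j)+\nu(I-\{i,j\})=1.
\]
\item[\emph{(c)}] For a proper cyclic interval $A$, the number of arrows that leave $A$ is $\lambda(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Add the elements of $I$ one at a time, from last to first. The nullity increases at $i$ exactly when $\pi(i)$ has already been added. This proves (a), and (b) follows. For (c), apply (a) to $A$, to its complement $B$, and to $\Z_n$ listed as $A$ followed by $B$, and use $\lambda(A)=\nu(\Z_n)-\nu(A)-\nu(B)$.
\end{proof}

\section{A characterization of clone sums}\label{sec:sum}

\begin{dfn}
Let $A$, $B$, and $T$ be disjoint nonempty sets. Let $M_1$ and $M_2$ be matroids on $A\cup T$ and $B\cup T$, in each of which $T$ is an independent and coindependent set of clones. A matroid on $A\cup B$ is the \emph{clone sum} of $M_1$ and $M_2$ if its bases are the sets $I\cup J$, with $I\subseteq A$ and $J\subseteq B$, such that, for some $T'\subseteq T$, the set $I\cup T'$ is a basis of $M_1$ and $J\cup(T-T')$ is a basis of $M_2$.
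\end{dfn}

When $|T|=1$, this is the $2$-sum. In general, it is the result of deleting $T$ from the free amalgam that is studied in \cite[Section 4]{bonin}. The matroid in the next theorem need not be a positroid.

\begin{thm}\label{thm:sum}
Let $M$ be a connected matroid and let $\{A,B\}$ be a partition of $E(M)$ into nonempty sets. The following statements are equivalent:
\begin{itemize}
\item[\emph{(1)}] no flacet crosses $A$;
\item[\emph{(2)}] if $X$ and $X'$ are bases with $|X\cap A|=|X'\cap A|$, then $(X\cap A)\cup(X'\cap B)$ is a basis;
\item[\emph{(3)}] there is no set $F$ for which each of $M|F$ and $M/F$ has a circuit that meets both $A$ and $B$;
\item[\emph{(4)}] $M$ is the clone sum of matroids on $A\cup T$ and $B\cup T$, for some set $T$.
\end{itemize}
When they hold, $T$ can be chosen with $|T|=\lambda(A)$.
\end{thm}

\begin{proof}
Assume (1), let $X$ and $X'$ be as in (2), and set $Y=(X\cap A)\cup(X'\cap B)$. Let $F$ be a flacet. If $F\subseteq A$ or $B\subseteq F$, then $|Y\cap F|=|X\cap F|$. If $F\subseteq B$ or $A\subseteq F$, then $|Y\cap F|=|X'\cap F|$. One of these four inclusions holds, so $Y$ is a basis by Theorem \ref{thm:facets}. Thus, (2) holds.

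Assume that (3) fails. Take a circuit $C$ of $M|F$ that contains $a\in A$ and $b\in B$, and a circuit $C'$ of $M/F$ that contains $a'\in A$ and $b'\in B$. Extend $C-b$ to a basis $P$ of $M|F$, and $C'-a'$ to a basis $Q$ of $M/F$. Then
\[
X=P\cup Q\qquad\text{and}\qquad X'=(X-\{a,b'\})\cup\{b,a'\}
\]
are bases of $M$ with $|X\cap A|=|X'\cap A|$. However, $(X\cap A)\cup(X'\cap B)$ contains $C$, so (2) fails. Thus, (2) implies (3). Also, (3) implies (1), since a flacet that crosses $A$ would be a set $F$ of the type excluded in (3).

Assume (4). The size of $T'$ in the definition of a clone sum is determined by $|I|$. Since $T$ is a set of clones, $T'$ can be replaced by any other subset of $T$ of that size. Statement (2) follows.

Finally, assume (2). Set $k=\lambda(A)$, and let $\mathcal I$ and $\mathcal J$ be the sets of intersections of bases of $M$ with $A$ and with $B$. The least and greatest sizes of sets in $\mathcal I$ are $r(A)-k$ and $r(A)$. Add a set $U$ of $r(B)$ new elements freely to $\cl(B)$ and then delete $B$. In the resulting matroid $N$, for $I\subseteq A$ and $U'\subseteq U$, we have
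\[
r_N(I\cup U')=\min\{r(I)+|U'|,\ r(I\cup B)\}.
\]
The bases of $N$ are therefore the sets $I\cup U'$ of size $r(M)$ with $I\in\mathcal I$. Fix a $k$-element subset $T$ of $U$ and set $M_1=N/(U-T)$. The bases of $M_1$ are the sets $I\cup T'$ of size $r(A)$ with $I\in\mathcal I$ and $T'\subseteq T$. Hence $T$ is an independent and coindependent set of clones of $M_1$. Construct $M_2$ from $\mathcal J$ in the same way. Since $r(A)+r(B)-k=r(M)$, the bases prescribed for the clone sum of $M_1$ and $M_2$ are the sets $I\cup J$ of size $r(M)$ with $I\in\mathcal I$ and $J\in\mathcal J$. By (2), these are the bases of $M$.
\end{proof}

A nonempty proper subset $A$ of $E(M)$ is \emph{clean} if the statements in Theorem \ref{thm:sum} hold. Singletons are clean, as are the complements of clean sets.

\begin{cor}\label{cor:union}
If $A$ and $A'$ are clean, $A\cap A'\ne\emptyset$, and $A\cup A'\ne E(M)$, then $A\cup A'$ is clean.
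\end{cor}

\begin{proof}
Fix $z\notin A\cup A'$, and let $F$ be whichever of a flacet and its complement avoids $z$. Then $F$ overlaps neither $A$ nor $A'$. Assume that $F$ meets $A\cup A'$, say in $A$, and is not contained in $A\cup A'$. Then $F$ contains $A$, so it meets $A'$, so it contains $A'$. Thus, $F$ does not overlap $A\cup A'$.
\end{proof}

We now show how to recognize clean intervals from a permutation.

\begin{dfn}\label{dfn:clean}
Let $\pi$ be a permutation of $\Z_n$, and let $A$ and $B$ be complementary nonempty cyclic intervals. We say that $A$ is \emph{clean for $\pi$} if the arrows from $A$ to $B$ form an order-preserving map from a subset of $A$ to a subset of $B$, and likewise for the arrows from $B$ to $A$.
\end{dfn}

When arrows are drawn as chords of a circle, this says that any two arrows that leave $A$ cross, as do any two that enter $A$.

\begin{thm}\label{thm:clean}
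Let $\pi$ be a connected derangement. A cyclic interval is clean in $M_\pi$ if and only if it is clean for $\pi$.
\end{thm}

\begin{proof}
Let $A$ and $B$ be as in Definition \ref{dfn:clean}, and set $M=M_\pi$. Let $c(X,Y)$ be the number of arrows from $X$ to $Y$. For any final segment $A'$ of $A$ and initial segment $B'$ of $B$, Lemma \ref{lem:null}(a) gives
\[
\nu(A'\cup B')=\nu(A')+\nu(B')+c(A',B').
\]
With $F=A'\cup B'$, we therefore have $\lambda_{M|F}(A')=c(A',B')$ and
\begin{align*}
\lambda_{M/F}(A-A')&=\nu(F)+\nu(A\cup B)-\nu(A\cup B')-\nu(A'\cup B)\\
&=c(A',B')+c(A,B)-c(A,B')-c(A',B)\\
&=c(A-A',B-B').
\end{align*}
The arrows from $A$ to $B$ fail to preserve order exactly when both of these numbers are positive for some $A'$ and $B'$. In that case, statement (3) of Theorem \ref{thm:sum} fails. The same holds with $A$ and $B$ exchanged.

Conversely, a flacet that crosses $A$ is a cyclic interval by Theorem \ref{thm:arw}. After exchanging $A$ and $B$ if needed, it has the form $A'\cup B'$ with $A'$, $B'$, $A-A'$, and $B-B'$ all nonempty. Its restriction and contraction are connected, so both numbers are positive and $A$ is not clean for $\pi$.
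\end{proof}

\section{Flips and isomorphisms of positroids}\label{sec:flip}

Given a positroid order for a connected matroid, a \emph{flip} reverses a clean cyclic interval $A$ and leaves the other elements in place. We call $\lambda(A)$ the \emph{width} of the flip. Reversing the whole circular order is a flip, since the complement of a singleton is clean.

\begin{thm}\label{thm:flip}
Let $M$ be a connected positroid on $n\ge2$ elements. Each flip of a positroid order for $M$ is a positroid order for $M$, and any two circular positroid orders for $M$ differ by at most $n-2$ flips.
\end{thm}

\begin{proof}
If $A$ is clean and $F$ is a flacet, then $F$ or its complement lies in $A$ or in the complement of $A$. Thus, $F$ remains a cyclic interval when $A$ is reversed, and Theorem \ref{thm:arw} gives the first assertion.

For the second, fix $z\in E(M)$ and cut both circular orders at $z$ to get linear orders on $E(M)-z$. Let $\mathcal L$ consist of the flacets that avoid $z$ and the complements of those that contain $z$. By Theorem \ref{thm:arw}, these sets are intervals in both linear orders. A nonempty subset of $E(M)-z$ is clean exactly when it overlaps no set in $\mathcal L$, so Lemma \ref{lem:rev} provides the flips.
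\end{proof}

\begin{cor}
The positroid order for a connected positroid $M$ is unique up to rotation and reversal if and only if $M$ is not a clone sum with $|A|\ge2$ and $|B|\ge2$.
\end{cor}

\begin{proof}
If there is no such clone sum, then each flip fixes or reverses the order, so Theorem \ref{thm:flip} applies. Now let $A$ be clean, with complement $B$ and $|A|,|B|\ge2$. Fix a positroid order and elements $a\in A$ and $b\in B$. List the elements of $A$ in the order in which they follow $b$, and then those of $B$ in the order in which they follow $a$. Each cyclic interval of the original order that lies in $A$ or in $B$ is an interval in this list, so the list is a positroid order by Theorem \ref{thm:arw}. Flipping $A$ gives a second one that is neither a rotation nor a reversal of it.
\end{proof}

We next translate flips into operations on permutations. Let $A=[a,b]$ be clean for $\pi$, let $B$ be its complement, and set $\rho(i)=a+b-i$ for $i\in A$. The \emph{flip of $\pi$ at $A$} is the permutation $\pi^A$ that is formed as follows.
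\begin{itemize}
\item Keep each arrow that has both ends in $B$.
\item Replace each arrow $i\to j$ that has both ends in $A$ by $\rho(j)\to\rho(i)$.
\item Join the unused tails in $A$ to the unused heads in $B$, preserving order, and likewise join the unused tails in $B$ to the unused heads in $A$.
\end{itemize}

\begin{lemma}\label{lem:effect}
Let $\pi$ be a connected derangement. If the clean interval $A$ is reversed and each element of $M_\pi$ is then relabeled by its new position, the result is $M_{\pi^A}$.
\end{lemma}

\begin{proof}
By Theorems \ref{thm:flip} and \ref{thm:post}, the result is $M_{\pi'}$ for some $\pi'$. For distinct $i,j\in A$, the old interval $[i,j]$ and the new interval $[\rho(j),\rho(i)]$ have the same elements and the same pair of end elements. For distinct $i,j\in B$, the same is true of the old and new intervals $[i,j]$. By Lemma \ref{lem:null}(b), the permutations $\pi'$ and $\pi^A$ have the same arrows within $A$ and within $B$. Being clean does not depend on the order, so $A$ is clean for $\pi'$ by Theorem \ref{thm:clean}. This determines the remaining arrows.
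\end{proof}

A \emph{rotation} of $\pi$ adds a constant to both ends of every arrow. Since matroids are isomorphic exactly when their components can be paired by isomorphisms, the next result classifies all positroids.

\begin{thm}\label{thm:perm}
Let $\pi$ and $\pi'$ be connected derangements of $\Z_n$. Then $M_\pi$ and $M_{\pi'}$ are isomorphic if and only if $\pi'$ can be obtained from $\pi$ by at most $n-2$ flips and a rotation.
\end{thm}

\begin{proof}
By Lemma \ref{lem:effect}, flips only relabel the matroid, and the same is true of rotations. Conversely, if $\phi:M_{\pi'}\to M_\pi$ is an isomorphism, then $\phi(1),\ldots,\phi(n)$ is a positroid order for $M_\pi$, and relabeling by position in this order gives $M_{\pi'}$. Now apply Theorem \ref{thm:flip} and Lemma \ref{lem:effect}.
\end{proof}

\begin{example}
The permutation $\pi=246513$, in one-line notation, gives the rank-$2$ matroid with parallel classes $\{1,2\}$, $\{3\}$, $\{4,5\}$, and $\{6\}$. The interval $A=[1,3]$ is clean, since the arrows that leave it are $2\to4$ and $3\to6$, and those that enter it are $5\to1$ and $6\to3$. The flip replaces $1\to2$ by $2\to3$ and gives $\pi^A=436512$. The parallel classes of that positroid are $\{1\}$, $\{2,3\}$, $\{4,5\}$, and $\{6\}$.\hfill$\circ$
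\end{example}

Whitney's theorem needs only $2$-separations. For positroids, no bound on the width suffices.

\begin{example}
Fix $r\ge7$. Let $M$ be the truncation to rank $r$ of the direct sum of circuits $C_1,\ldots,C_4$ of sizes $r-3,\ldots,r$. These are the only nonspanning circuits of $M$. Each $M/C_i$ is loopless and has a spanning circuit, so it is connected. Thus, the flacets are $C_1,\ldots,C_4$, and these four sets can be placed around the circle in any order.

A clean set is a subset of some $C_i$, the complement of such a subset, or a union of two of the sets $C_i$. Only a flip of the last type can change which circuit is opposite $C_1$, and its width is $r$. The four sizes differ, so there are permutations for $M$ that are not related by rotations and flips of width less than $r$.\hfill$\circ$
\end{example}

We close this section with the algorithmic question. Curtis et al.\ \cite{curtis} gave a linear-time algorithm that decides whether two $0$--$1$ matrices differ only by permutations of rows and columns, provided that, in each matrix, the ones in every row form a cyclic interval.

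\begin{thm}
There is a polynomial-time algorithm that decides whether two decorated permutations give isomorphic positroids.
\end{thm}

\begin{proof}
Count and remove the loops and coloops. If $\pi$ maps a nonempty proper cyclic interval to itself, then that interval is a separator by Lemma \ref{lem:null}(c), and the restrictions of $\pi$ to it and to its complement are the permutations of the two summands. Repeating this gives the components, so it suffices to compare connected positroids of the same size and rank.

Let $M=M_\pi$ be connected. Lemma \ref{lem:null}(a) gives the rank of each cyclic interval. By Theorems \ref{thm:arw} and \ref{thm:facets}, a set $X$ of size $r(M)$ is a basis exactly when $|X\cap I|\le r(I)$ for all cyclic intervals $I$, so we can recognize bases.

For $I=[u,v]$, let $X$ be the greedy basis for the order that starts at $u$; it can also be read from the ranks of intervals. Then $X\cap I$ is a basis of $M|I$, and $X-I$ is a basis of $M/I$. Join $x\in X$ to $y\notin X$ whenever $(X-x)\cup y$ is a basis. The minors $M|I$ and $M/I$ are connected exactly when this graph induces connected subgraphs on $I$ and on its complement, respectively \cite[Section 4.3]{oxley}. We can therefore list all flacets.

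Form the matrix whose rows are the incidence vectors of the flacets, with the row of $F$ repeated $r(F)$ times. By Theorem \ref{thm:facets}, two connected positroids of the same size and rank are isomorphic exactly when their matrices differ by permutations of rows and columns. The algorithm of \cite{curtis} decides this.
\end{proof}

\section{The number of positroids up to isomorphism}\label{sec:count}

Let $u_n$ be the number of isomorphism classes of $n$-element positroids, and set
\[
\mu=1+2\sum_{\ell\ge2}\frac1{\ell!^2}=1.55917\ldots.
\]

\begin{thm}\label{thm:count}
As $n\to\infty$, we have $u_n\sim\frac12e^{-\mu}(n-1)!$. The same formula holds for the number of isomorphism classes of connected positroids.
\end{thm}

The idea is that, in a typical permutation, flips can only slide a few short arrows, so we can count the permutations in which each of these arrows has been slid as far back as possible.

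We assume throughout that $n$ is large. A cyclic interval is \emph{short} if it has at most $n/2$ elements. Its \emph{inner arrows} are those with both ends in it. A derangement is \emph{tame} if
\begin{itemize}
\item[(T1)] each short clean interval has fewer than $n/8$ elements and at most one inner arrow, and
\item[(T2)] the short clean intervals that have an inner arrow cover at most $\sqrt n$ elements.
\end{itemize}
A tame derangement is connected. Indeed, a short interval that is mapped to itself is clean and has at least two inner arrows.

\begin{lemma}\label{lem:tame}
Only $o(n!)$ derangements of $\Z_n$ are not tame.
\end{lemma}

\begin{proof}
Fix a short interval $A$ of size $m=k+s$. Let $p(k,s)$ be the probability that, for a uniformly random permutation, $A$ is clean and has exactly $s$ inner arrows. Such a permutation is determined by the tails and heads of the $k$ arrows in each direction between $A$ and its complement, together with the arrows inside the two intervals. Writing $(x)_j$ for the falling factorial, we get
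\begin{equation}\label{eq:p}
p(k,s)=\binom mk^2s!\binom{n-m}k^2\frac{(n-m-k)!}{n!}
=\binom mk^2\frac{s!}{k!^2}\,\frac{(n-m)_k}{(n)_m}.
\end{equation}
The last fraction is at most $1/(n)_s$, and $s!/(n)_s\le(s/n)^s$. Also,
\[
\binom{k+s}k5^{-k}\le\sum_{j\ge0}\binom{j+s}j5^{-j}=\Bigl(\frac54\Bigr)^{s+1}.
\]
Therefore
\[
p(k,s)\le2\,\frac{25^k}{k!^2}\Bigl(\frac{25s}{16n}\Bigr)^s,
\]
where $0^0=1$. Since $s\le n/2$, the quantity in parentheses is at most $25/32$, so the sum of $p(k,s)$ over all $k$ and all $s\ge2$ is $O(n^{-2})$. The sum over $s\le1$ and $k\ge n/8-1$ is also $O(n^{-2})$. There are $n$ intervals of each size, so (T1) fails with probability $O(1/n)$.

The expected total size of the short clean intervals with exactly one inner arrow is $n\sum_k(k+1)p(k,1)=O(1)$. By Markov's inequality, (T1) holds and (T2) fails with probability $O(n^{-1/2})$.
\end{proof}

Let $\pi$ be tame. Its \emph{blocks} are its maximal short clean intervals. By (T1) and Corollary \ref{cor:union}, the union of two blocks that meet is a short clean interval, so the blocks partition $\Z_n$. A block is \emph{active} if it has an inner arrow. Let $S(\pi)$ be the set of permutations that can be reached from $\pi$ by flips at short intervals. Flips can be undone, so these sets are equivalence classes.

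\begin{lemma}\label{lem:slide}
Let $\pi$ be tame. All members of $S(\pi)$ are tame and have the same blocks and the same active blocks. The inner arrow of each active block is a translate of its inner arrow in $\pi$. For each choice of such translates within the active blocks, exactly one member of $S(\pi)$ has those inner arrows.
\end{lemma}

\begin{proof}
Consider a flip at a short clean interval $A$, and let $K$ be the block that contains $A$. Each block of $\pi$ has the same elements after the flip, so it is still clean. By Lemma \ref{lem:null}(c), it has the same number of inner arrows.

Let $A'$ be a short clean interval for $\pi^A$, and let $A''$ be the union of the blocks of $\pi$ that meet it. Then $|A''|<3n/4$, and $A''$ is clean by Corollary \ref{cor:union}. It is an interval both before and after the flip. Its complement is clean and has more than $n/8$ elements, so that complement is not short by (T1). Hence $A''$ is short, and so it is a single block. This proves the first assertion.

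If $A$ has no inner arrow, then $\pi^A=\pi$ by the definition of a flip. Otherwise, the inner arrow $i\to j$ of $K$ becomes its translate $\rho(j)\to\rho(i)$. Every subinterval of $K$ that contains both $i$ and $j$ is clean, because the arrows that leave or enter it also leave or enter $K$. Flipping the interval that consists of the span of this arrow and one adjacent element of $K$ moves the arrow by one step. Thus, all choices of translates occur.

It remains to prove uniqueness. A flip inside $K$ keeps the arrows that have no end in $K$. It also keeps the set of heads of the arrows that leave $K$ and the set of tails of those that enter $K$. It therefore preserves the number of arrows from any block to any other. Since all blocks are clean, these numbers and the inner arrows determine the permutation.
\end{proof}

The dihedral group $D$ of order $2n$ acts on arrows, and hence on permutations, by the rotations and by the reflections that send $i\to j$ to $(c-j)\to(c-i)$. By Lemma \ref{lem:null}(b), a reflection has the effect of reversing the positroid order. Call $\pi$ \emph{nearly symmetric} if $\pi$ and $g\pi$ share at least $n-2\sqrt n$ arrows for some nonidentity $g\in D$.

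\begin{lemma}\label{lem:sym}
Only $o((n-1)!)$ permutations of $\Z_n$ are nearly symmetric.
\end{lemma}

\begin{proof}
Fix $g$ and such a permutation $\pi$. Form the graph on the arrows of $\pi$ in which distinct arrows $e$ and $g^{-1}e$ are adjacent. Its maximum degree is at most two, so it is $3$-colorable. Hence it has an independent set $Z$ of at least $n/4$ shared arrows. Each arrow in $Z$ is either fixed by $g$ or in $g(\pi-Z)$. An arrow that is fixed by $g$ is determined by its tail, as is an arrow in $g(\pi-Z)$ once $\pi-Z$ is known.

We can therefore recover $\pi$ from the heads of the arrows in $\pi-Z$ and a record, for each tail, of whether its arrow is outside $Z$, in $Z$ and fixed, or in $Z$ and not fixed. This gives at most $2n\cdot3^nn^{3n/4}$ permutations in all.
\end{proof}

A \emph{defect} of a permutation is either a fixed point or a short clean interval $[a,a+\ell]$, with $\ell\ge2$, whose only inner arrow joins $a+1$ and $a+\ell$, in either direction.

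\begin{lemma}\label{lem:poisson}
The probability that a uniformly random permutation of $\Z_n$ has no defect tends to $e^{-\mu}$.
\end{lemma}

\begin{proof}
Fix $L\ge2$, and let $X_L$ count the fixed points and the defects with $\ell\le L$. A possible defect is specified by its location and, if it is not a fixed point, by $\ell$ and a direction. Each prescribes one arrow, and different possible defects prescribe different arrows. Give a fixed point weight $1$, and give the others weight $\ell!^{-2}$.

Fix $t$, and consider $t$ possible defects whose intervals are pairwise disjoint. Their arrows are all present with probability $1/(n)_t$. Given this, with probability $1-O(1/n)$ no other arrow has both ends in the union of the intervals. Condition on that event as well. For each interval with parameter $\ell$, all $\ell!$ ways to match the tails of the arrows that leave it with their heads are equally likely, and exactly one preserves order. The same holds for the arrows that enter it, and all of these matchings are independent. Thus, the probability that all $t$ defects occur is $(1+O(1/n))n^{-t}$ times the product of their weights.

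Only $O(n^{t-1})$ lists of $t$ distinct possible defects have two intervals that meet, and each such list occurs with probability $O(n^{-t})$. Hence the $t$th factorial moment of $X_L$ tends to $\mu_L^t$, where $\mu_L=1+2\sum_{\ell=2}^L\ell!^{-2}$. By the method of moments \cite[Section 6.1]{jlr}, the probability that $X_L=0$ tends to $e^{-\mu_L}$.

By the count that gave \eqref{eq:p}, with the inner arrow now prescribed, a possible defect with parameter $\ell$ has probability at most $1/(n\,\ell!^2)$. The expected number of defects with $\ell>L$ is therefore at most $2\sum_{\ell>L}\ell!^{-2}$. Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $v_n$ be the number of isomorphism classes of $n$-element positroids with no loops and no coloops. By Theorem \ref{thm:post}, each class is represented by a derangement, and by all of its rotations. By Lemma \ref{lem:sym}, all but $o((n-1)!)$ derangements have $n$ distinct rotations. Hence $v_n=O((n-1)!)$, and, by Lemma \ref{lem:tame}, the derangements that are not tame represent $o((n-1)!)$ classes. Accounting for loops and coloops gives
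\[
u_n=\sum_{j=0}^n(j+1)v_{n-j}=v_n+O((n-2)!).
\]
It therefore suffices to count the classes that are represented by tame derangements, all of which are connected.

A flip at an interval that is not short is a flip at its complement followed by a reflection. The group $D$ preserves tameness and permutes the sets $S(\pi)$. By Theorem \ref{thm:perm} and Lemma \ref{lem:slide}, the classes that we must count correspond to the orbits of $D$ on the sets $S(\pi)$ with $\pi$ tame.

If a nonidentity element $g$ fixes $S(\pi)$, then $g\pi$ has every arrow of $\pi$ that has no end in an active block. By (T2), $\pi$ is then nearly symmetric. Thus, by Lemma \ref{lem:sym}, all but $o((n-1)!)$ of the sets $S(\pi)$ lie in orbits of size $2n$.

A tame derangement has no defect exactly when, in each active block, the first element is an end of the inner arrow. By Lemma \ref{lem:slide}, each set $S(\pi)$ has exactly one such member. By Lemmas \ref{lem:tame} and \ref{lem:poisson}, there are therefore $(e^{-\mu}+o(1))\,n!$ sets $S(\pi)$. Dividing by $2n$ gives the theorem.
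\end{proof}

\end{document}
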